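\documentclass[aps, prl, onecolumn, letterpaper]{revtex4}
\usepackage{amssymb,amsmath,amsthm}

\def\be{{\mathbf e}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\av#1{\langle #1\rangle}
\def\ov#1{\overline{#1}}
\def\dv{\mathop{\rm div}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Weak Field Stationary State of $N$ Thermostated Particles with Random Scattering, Uniformly in $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ particles in dimension $d\geq2$ which are driven by a field of strength $E$, coupled by a Gaussian thermostat, and scattered at random at a rate proportional to their speed. Bonetto, Chernov, Korepanov and Lebowitz obtained, by a formal expansion in $d=2$, a universal formula for the stationary speed distribution as $E\to0$. We prove this formula with an error $O(E)$ which is uniform in $N$ and optimal. In particular the weak field and thermodynamic limits commute. We also prove Ohm's law and the first order correction to the distribution of directions, with errors $O(E^2)$ uniform in $N$. When the scattering has no center of symmetry the speed distribution can have a further, non-universal, term of order $E$ which is absent from the earlier expansion. We compute it for large $N$.
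\end{abstract}

\maketitle

A nonequilibrium stationary state (NESS) is reached only after an infinite time, so it is not determined by limit theorems which hold on bounded intervals of a rescaled time. The difficulty is greatest for weakly driven systems whose undriven dynamics has many conserved quantities, and it grows with the number of particles. Here we resolve it for the stochastic Drude-Lorentz model of \cite{BCKL}, in which all $N$ speeds are conserved at zero field.

The particles move on the torus $\mathbb T^d$, $d\geq2$, in a field $E\be$, where $|\be|=1$ and $E>0$. Between collisions
\begin{equation}\label{motion}
 \dot q_i=v_i,\qquad \dot v_i=E(\be-jv_i),\qquad j=\frac1N\sum_{k=1}^N\be\cdot v_k .
\end{equation}
We write $v_i=r_i\omega_i$ with $r_i=|v_i|$, and denote averages over the particles by a bar, as in $\ov{r^p}=N^{-1}\sum_i r_i^p$. The motion takes place on the energy surface $\ov{r^2}=1$, where $|j|\leq1$. Particle $i$ collides at rate $\lambda(q_i)r_i$. It keeps its speed and takes a new direction with law $K(\omega_i,\omega')\,d\omega'$, where $d\omega'$ is the normalized measure on the sphere.

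We assume that $\lambda$ is smooth and positive. The Markov kernel $K$ is assumed to be continuous, symmetric, positive for $\omega\neq\omega'$, and either smooth or rotation invariant. This includes the hard disc rule of \cite{BCKL}. By a \emph{steady state} $\mu$ we mean any weak limit point, as $T\to\infty$, of the law of the system averaged over $[0,T]$, when the initial law is absolutely continuous and symmetric in the particles. The process is Feller on a compact space, so steady states exist and are invariant. We shall not need uniqueness.

For one particle among fixed obstacles the model goes back to \cite{MH}, and Ohm's law was proved in \cite{CELS}. The $N$ particle system and its stochastic version come from \cite{BDLR}. The profile $\exp(-c|v|^3)$ was found in \cite{BLe} as the small field limit for a self-consistent Boltzmann equation. In \cite{BCKL} an expansion in powers of $E$ was assumed, and it led to the case $d=2$ of the following formula for the limit of the NESS:
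\begin{equation}\label{nuN}
 d\nu_N\propto S^{-n/3}\,dm,\qquad S=\ov{r^3},\qquad n=dN-1 .
\end{equation}
Here $m$ is the uniform probability measure on the energy surface. Bonetto and Loss \cite{BLo} showed that the explicit measures of \cite{BCKL} form a chaotic sequence. In dimension $d$ the one particle limit is
\[
 d\nu_\infty\propto e^{-c_d|v|^3}dv,\qquad c_d=\left[\Gamma\bigl(\tfrac{d+2}3\bigr)\big/\Gamma\bigl(\tfrac d3\bigr)\right]^{3/2}.
\]

The later rigorous work on the dynamics concerns bounded times. Propagation of chaos \cite{BCELM} and the van Hove limit at fixed $N$ \cite{BCKL2} were proved for a collision rate independent of speed and position. For such rates the limiting diffusion equilibrates to $m$, not to \eqref{nuN}. A mean field limit for fixed obstacles was recently obtained in \cite{Ca}. We know of no proof in the literature that the NESS converges to \eqref{nuN}, even for one fixed $N\geq2$.

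To state the results, call a function \emph{admissible} if it is smooth, up to zero speed, and it and each of its derivatives grow at most polynomially. Every estimate below holds for all $0<E\leq E_0$, all $N\geq2$ for which it makes sense, and all steady states. The constants, including $E_0$, depend only on $d,\be,\lambda,K$ and the observable. \emph{They do not depend on $N$.}

\begin{theorem}\label{T1}
If $g$ is an admissible function of $(r_i,\omega_i)_{i\leq k}$, then
\[
 \mu(g)=\nu_N(g)+O(E)=\nu_\infty^{\otimes k}(g)+O(E+N^{-1}).
\]
\end{theorem}

The corrections depend on the scattering. For a function $\eta(q,\omega)$ let $P\eta$ be its average over $\omega$, let $\av\eta$ be its average over $(q,\omega)$, and put $\eta_i=\eta(q_i,\omega_i)$. Set
\[
 u=\be\cdot\omega,\qquad \cC=\lambda(K-1),\qquad \cL=\omega\cdot\nabla_q+\cC,\qquad \cL^*=-\omega\cdot\nabla_q+\cC,\qquad b=\frac n{NS}.
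\]
Let $\chi,\chi^*$ be the mean zero solutions of $\cL\chi=-u=\cL^*\chi^*$. Then $D=\av{u\chi}=\av{u\chi^*}>0$ is the diffusion constant in the field direction.

\begin{theorem}\label{T2}
Let $g(r_1,\ldots,r_k)$ be admissible and let $\eta$ be smooth with $\av\eta=0$. Then $\mu(g\eta_1)=O(E)$. If $P\eta=0$, or if $g/r_1^2$ is admissible, then
\begin{equation}\label{first}
 \mu(g\eta_1)=E\,\av{\chi^*\eta}\,\nu_N(b\,r_1g)+O(E^2).
\end{equation}
In particular Ohm's law holds: $\mu(v_1)=E\,\nu_N(b)\av{\omega\chi^*}+O(E^2)$, with $\nu_N(b)=3c_d+O(N^{-1})$.
\end{theorem}

Equation \eqref{first} agrees with the first order formula of \cite{BCKL}, which in our notation is
\begin{equation}\label{old}
 d\mu=\Bigl(1+Eb\sum_ir_i\chi^*_i\Bigr)d\nu_N+o(E).
\end{equation}
According to \eqref{old} the speed distribution has no term of order $E$. This is not true in general. Put
\[
 \beta\eta=\be\cdot\nabla_v(r\eta)=u\eta+\be\cdot\nabla_\omega\eta,\qquad A=\av{u\chi\chi^*},\qquad A'=\av{\chi\,\beta\chi^*}.
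\]

\begin{theorem}\label{T3}
If $g(r)$ is admissible, then
\[
 \mu(g(r_1))=\nu_\infty\bigl(g\,(1+Eh)\bigr)+O(E^{5/4}+N^{-1}),\qquad
 h(r)=\frac{3c_d}D\Bigl(\frac{3c_d}4Ar^4-A'r\Bigr)+h_3r^3+h_0,
\]
where $h_0,h_3$ are fixed by $\nu_\infty(h)=\nu_\infty(r^2h)=0$. If $(A,A')\neq(0,0)$, then \eqref{old} fails for every sufficiently large fixed $N$.
\end{theorem}

If the scattering is invariant under a reflection $(q,\omega)\to(q_0-q,-\omega)$, then $\chi$ and $\chi^*$ are odd, so $A=A'=0$ and $h=0$. For an example with $h\neq0$ take $d=2$, $\lambda=1$, $u=\cos\theta$ and
\[
 K=1+2a(\cos\theta\cos2\theta'+\cos2\theta\cos\theta'),\qquad 0<a<\tfrac14 .
\]
This kernel is in the class allowed in \cite{BCKL}. One finds $\chi=\chi^*=(\cos\theta+a\cos2\theta)/(1-a^2)$ and $A=\frac12a(1-a^2)^{-2}$. Thus the rate in Theorem \ref{T1} cannot be improved, even for the speed of one particle.

The proof does not go through the van Hove limit. We measure the entropy production of $\mu$ against that of \eqref{old}, and show that the resulting quantity $I$, taken per particle, satisfies $I\leq CE^2(\sqrt I+E^2)$. Hence $I=O(E^4)$. This yields an approximate integration by parts formula which identifies $\nu_N$. The use of entropy production and of a corrected local equilibrium is borrowed from hydrodynamic limits \cite{GPV,Yau}, corrected test functions from homogenization \cite{PSV}, and the last step from Stein's method \cite{St}.

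\medskip
\noindent{\bf Analysis:} The generator of the process is
\[
 L=L_0+EB,\qquad L_0=\sum_ir_i\cL_i,\qquad B=\sum_i(\be-jv_i)\cdot\nabla_{v_i}.
\]
We have $\mu(LF)=0$ for $F\in C^1$. Lemma \ref{slow} will show that $\mu(v_i=0)=0$. The identity then extends by Dynkin's formula to Lipschitz functions which are $C^1$ where no velocity vanishes, such as $r_1\eta_1$. Indeed, along \eqref{motion} a velocity vanishes only at isolated times.

On functions $\psi$ of the speeds $R=(r_1,\ldots,r_N)$ we have $B\psi=\sum_ku_kX_k\psi$ and $(B-j)\psi=\sum_ku_kZ_k\psi$, where
\[
 X_k=\partial_{r_k}-\frac{r_k}N\sum_lr_l\partial_{r_l},\qquad Z_k=X_k-\frac{r_k}N .
\]
Note that $S\geq1$, $b\leq d$, and
\begin{equation}\label{XS}
 X_kS=\frac3N(r_k^2-Sr_k),\qquad Z_kb=\frac bN\Bigl(2r_k-\frac{3r_k^2}S\Bigr),\qquad |BS|\leq6S,\qquad|Br_1|\leq1+r_1 .
\end{equation}
Two further operators will recur:
\[
 \cT\psi=d\psi+r_1Z_1\psi,\qquad \cS\psi=\cT\psi-br_1^3\psi .
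\]
Integration by parts on the sphere gives
\begin{equation}\label{beta}
 P\beta\eta=d\,P(u\eta),\qquad \av{\xi\,\beta\eta+\eta\,\beta\xi}=(d+1)\av{u\xi\eta}.
\end{equation}
The kernel of $K^2$ is strictly positive. Hence, for each $q$, $\cC$ is invertible on bounded mean zero functions of $\omega$, with a uniform bound.

\begin{lemma}\label{mix}
If $\eta$ is smooth and $\av\eta=0$, then $e^{t\cL}\eta$ and all its derivatives decay exponentially in the supremum norm. The same holds for $\cL^*$. In particular $\cL^{-1}\eta$, $\chi$ and $\chi^*$ are smooth.
\end{lemma}

\begin{proof}
Fix small caps around the $d+1$ vertices of a regular simplex on the sphere, and one more cap away from these. Consider histories of length $t$ with $d+2$ collisions whose first and last flights last at most one unit of time. Require the middle flights to visit the $d+1$ caps, beginning with one far from the initial direction, and the last flight to lie in the extra cap. Given the directions and the first and last flights, the total displacement has a density bounded below on a simplex, which covers the torus if $t$ is large. This is Doeblin's condition, and it gives the decay of $e^{t\cL}\eta$.

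Streaming and $\cC$ preserve each $C^l$, so $e^{t\cL}\eta$ is smooth. Let $\partial^\alpha$ be a product of $q$-derivatives and infinitesimal rotations of $\omega$. Then $\partial^\alpha e^{t\cL}\eta$ has mean zero and solves the same evolution equation with the mean zero source $[\partial^\alpha,\cL]e^{t\cL}\eta$. The commutator of $K$ with a rotation vanishes or has a smooth kernel. So the source is bounded by derivatives with fewer rotations, or with as many rotations and fewer $q$-derivatives. Induction and Duhamel's formula finish the proof.
\end{proof}

Averaging the equations for $\chi$ and $\chi^*$ over $\omega$ gives
\begin{equation}\label{divfree}
 \dv P(\omega\chi)=\dv P(\omega\chi^*)=0 .
\end{equation}
Let $\Gamma_p=\lambda\int K(\omega,\omega')[\chi^*(q,\omega')-\chi^*(q,\omega)]^p\,d\omega'$, so that $\Gamma_2=\cC(\chi^{*2})-2\chi^*\cC\chi^*$. Since $K$ is symmetric and $\av{\chi^{*p}\cC\chi^*}=\av{\chi^{*p}\cL^*\chi^*}$,
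\begin{equation}\label{Gamma}
 \av{\Gamma_2}=2D,\qquad \av{\chi^*\Gamma_2}=\av{u\chi^{*2}}=:A_0,\qquad P\Gamma_3=0 .
\end{equation}
If $D$ were zero, $\chi^*$ would be a periodic function of $q$ alone with gradient $\be$. So $D>0$.

\medskip
\noindent{\bf Entropy Production:} Let $\pi(dz,dz')$ be the flux of collisions of particle 1. That is, the phase point $z$ has the measure $\lambda(q_1)r_1\mu(dz)$, and $z'$ is obtained by redrawing $\omega_1$ with the kernel $K$. Let $\check\pi$ be the image of $\pi$ under the exchange of $z$ and $z'$, and write $\delta F=F(z')-F(z)$.

For finite measures $\pi,\pi'$ with densities $p,p'$ relative to a common measure, the relative entropy is
\begin{equation}\label{H}
 H(\pi|\pi')=\int\Bigl(p\log\frac p{p'}-p+p'\Bigr)=\sup_{f\ {\rm continuous}}\bigl[\pi(f)-\pi'(e^f-1)\bigr].
\end{equation}
It dominates $\int(\sqrt p-\sqrt{p'})^2$, so by the Schwarz inequality
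\begin{equation}\label{hell}
 |\pi(f)-\pi'(f)|^2\leq2H(\pi|\pi')\,[\pi(f^2)+\pi'(f^2)].
\end{equation}

\begin{lemma}\label{ent}
$H(\pi|\check\pi)\leq\frac nNE\mu(j)\leq CE^2$.
\end{lemma}

\begin{proof}
Let $W_t$ be the density with respect to $m$ at time $t$, and $\pi_t$ its flux. Suppose first that $W_0$ is continuous and positive. Then so is $W_t$, and it is differentiable along the flow \eqref{motion}, whose divergence is $-nEj$. Hence
\[
 \frac d{dt}\int W_t\log W_t\,dm=nE\int jW_t\,dm-NH(\pi_t|\check\pi_t).
\]
Since $\int W_t\log W_t\,dm\geq0$, for each continuous $f$ the time average of $\pi_t(f)-\check\pi_t(e^f-1)-\frac nNE\int jW_t\,dm$ has a nonpositive upper limit. This expression is the integral of a fixed continuous function against $W_t$. The statement therefore extends to all symmetric $W_0$ by $L^1$ approximation, and it passes to $\mu$. This proves the first inequality.

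For $f=\delta(\cC^{-1}u)_1$ we have $\pi(f)=\mu(j)=-\check\pi(f)$. So \eqref{hell} gives $\mu(j)^2\leq CE\mu(j)$, which is the second.
\end{proof}

Under \eqref{old} the logarithm of $d\check\pi/d\pi$ would be, to first order, $y=Ebr_1\delta\chi_1^*$. Let $\tilde y$ be $y$ truncated to $[-1,1]$. It is odd under the exchange of $z$ and $z'$. We define
\begin{equation}\label{I}
 I=H(\pi|e^{-\tilde y}\check\pi)=H(\pi|\check\pi)+\pi(\tilde y+e^{\tilde y}-1),\qquad \epsilon=\sqrt I+E^2 .
\end{equation}
For a function $g$ on the phase space put $g^\sharp=\sup_{\omega_1}|g|$ and $\|g\|_*^2=\mu\bigl((g^\sharp)^2(r_1^{-1}+r_1^4)\bigr)$. Let $P_1$ be the average over $\omega_1$.

\begin{lemma}\label{angle}
If $P_1g=0$, then
\begin{align}
 |\mu(g)|&\leq CE\,\mu\bigl((g^\sharp)^2/r_1\bigr)^{1/2},\label{C1}\\
 \mu(g)&=E\mu\bigl(br_1P_1(\chi_1^*g)\bigr)+O(\epsilon\|g\|_*).\label{C2}
\end{align}
\end{lemma}

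\begin{proof}
Let $f=\delta(\cC_1^{-1}g)/r_1$. Then $\pi(f)=\mu(g)=-\check\pi(f)$ and $|f|\leq Cg^\sharp/r_1$. So \eqref{C1} follows from \eqref{hell} and Lemma \ref{ent}.

Next take $\pi'=e^{-\tilde y}\check\pi$ in \eqref{hell}. This gives $\pi((1+e^{\tilde y})f)=O(\sqrt I\|g\|_*)$. Since $|e^{\tilde y}-1-y|\leq Cy^2\leq CE^2r_1^2$, we get
\[
 2\mu(g)+\pi(yf)=O(\epsilon\|g\|_*).
\]
Here $\pi(yf)=E\mu(br_1\Gamma)$ with $\Gamma=\lambda\int K\,\delta\chi_1^*\,\delta(\cC_1^{-1}g)\,d\omega'$. By \eqref{C1} we may replace $\Gamma$ by $P_1\Gamma=-2P_1(\chi_1^*g)$ at the cost $O(E^2\|g\|_*)$.
\end{proof}

\medskip
\noindent{\bf Slow and Fast Particles:} To use Lemma \ref{angle} we need negative and positive moments of the speed, uniformly in $E$ and $N$.

\begin{lemma}\label{slow}
$\mu(r_1^{-4/3})\leq C$.
\end{lemma}

\begin{proof}
For $s>0$ let $f(v)=(|v|^2+s^2)^{-2/3}$ and $F_0(v)=\int_0^\infty f(v+t\be)\,dt$. Then $\be\cdot\nabla F_0=-f$ and $F_0\leq C|v_\perp|^{-1/3}$, where $v_\perp$ is the component orthogonal to $\be$. Also $F_0$ is homogeneous of degree $-\frac13$ in $(v,s)$, and $0\leq-s\partial_sF_0\leq\frac43F_0$. Hence $|v\cdot\nabla F_0|\leq F_0$.

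Let $\phi$ be smooth and positive, with $\phi(x)=e^{-2x}$ for $|x|\leq\frac12$ and $\phi'=0$ for $|x|\geq1$. Put $F=\phi(\be\cdot v_1)F_0(v_1)$. Then
\[
 BF=-\phi f+\phi'\,(1-j\,\be\cdot v_1)F_0-j\phi\,v_1\cdot\nabla F_0\leq-cf+Cr_1F,
\]
because the last two terms in the middle have a nonpositive sum when $r_1\leq\frac12$. Regard $F$ as a function of the first argument of $\pi$. Stationarity gives
\[
 cE\mu(f)\leq\check\pi(F)-(1-CE)\pi(F).
\]
Since $K$ is bounded, $\check\pi(F^2)\leq C\mu(r_1^{1/3})\int|\omega_\perp|^{-2/3}d\omega\leq C$, and so $\check\pi(F)\leq C$. Now use the test function $-EF$ in \eqref{H}, together with $e^{-x}-1\leq-x+x^2/2$ for $x\geq0$ and Lemma \ref{ent}. This gives $\pi(F)\geq\check\pi(F)-CE$. Therefore $\mu(f)\leq C$, and we let $s\to0$.
\end{proof}

\begin{lemma}\label{fast}
For each $l$, $\mu(r_1^l)\leq C$.
\end{lemma}

\begin{proof}
Since $r_1\leq\sqrt N$, we may assume that $N$ is large.

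\emph{A one particle Lyapunov function.} Let $\cG=r\cL+\be\cdot\nabla_v$ be the generator for unit field without the thermostat. By \eqref{beta} and Lemma \ref{mix} we can solve $\cL\xi=dD-\beta\chi$. Let $s(q,v)$ be smooth and equal to $r^3+3r\chi+3\xi/r$ for $r\geq1$. Then $\cG s=3dD+O(r^{-2})$, so $\cG s\geq dD$ for $r\geq R_0$, say.

Let $\zeta$ be smooth and convex, zero below $\max_{r\leq R_0}s$, and of slope one near $+\infty$. By convexity $\cG\zeta(s)\geq\zeta'(s)\cG s$. This is nonnegative everywhere and at least $dD$ for $r\geq R_1$, say. If $M>R_1\max\lambda$, then $\cG e^{M\be\cdot v}\geq(M-\lambda r)e^{M\be\cdot v}>0$ for $r\leq R_1$. Add to $\zeta(s)$ a small multiple of $e^{M\be\cdot v}$, cut off smoothly in $r$ beyond $R_1$. We obtain a function $\sigma\geq0$ with
\[
 0<c\leq\cG\sigma\leq C,\qquad|\sigma-r^3|+|v\cdot\nabla_v\sigma-3\sigma|\leq C(1+r).
\]
Put $\sigma_k=E^{3/2}\sigma(q_k,v_k/\sqrt E)$ and $\rho_k=1+r_k$. By scaling, $|\sigma_k-r_k^3|\leq CE\rho_k$, so that $S/2\leq\ov\sigma\leq2S$, and
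\begin{equation}\label{Lsig}
 E^2(c-C|j|\rho_k)\leq L\sigma_k+3Ej\sigma_k\leq CE^2\rho_k .
\end{equation}

\emph{The drift inequality.} Let $p\geq2$ be an integer, $F=(\sigma_1/\ov\sigma)^p$ and $\phi=\rho_1^{3p}S^{-p-1}$. In the chain rule for $LF$ the terms $3Ej$ of \eqref{Lsig} cancel. Collisions of particle $k$ occur at rate $O(r_k)$ and change $\sigma_k$ by $O(E\rho_k)$. Their second order Taylor remainders contribute at most $CE^2\rho_1^{3p-3}S^{-p}$ for $k=1$, since $\rho_1^3\leq8NS$, and at most $CE^2\phi/N$ for all other $k$ together. Using $\sigma_1^p\geq c\rho_1^{3p}-C$ we get
\begin{equation}\label{drift}
 E^{-2}LF\leq C\rho_1^{3p-2}S^{-p}-(c-C|j|-C/N)\,\phi .
\end{equation}

To absorb $|j|$, let $j_t=N^{-1}\sum_kr_k(e^{tr_k\cL}u)_k$. Then $j_0=j$ and $L_0j_t=\partial_tj_t$. By Lemma \ref{mix}, $|j_t|\leq C/(1+t)$, $|Bj_t|\leq C$, and
\[
 0\leq L_0j_t^2-\partial_tj_t^2\leq CN^{-2}\sum_kr_k^3e^{-ctr_k}.
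\]
Also $|B\phi|\leq C\phi$ by \eqref{XS}. Stationarity applied to $\phi\int_0^Tj_t^2dt$ thus gives
\[
 \mu(\phi j^2)\leq C(T^{-2}+N^{-1}+ET)\,\mu(\phi).
\]
Take $T=E^{-1/3}$. For small $E$ and large $N$, \eqref{drift} now implies $\mu(\phi)\leq C\mu(\rho_1^{3p-2}S^{-p})$.

\emph{Conclusion.} Let $\Xi=\ov{\rho^{3p}}/S^p$. H\"older's inequality and $\ov{r^2}=1$ give $S^{3p-2}\leq\ov{r^{3p}}$, hence $1\leq S^p\leq\Xi$. By symmetry the last bound yields
\[
 \mu(\Xi/S)\leq C\mu\bigl(\Xi^{1-2/(3p)}S^{1/3}/S\bigr)\leq C\mu\bigl(\Xi^{1-1/(3p)}/S\bigr),
\]
so $\mu(\Xi/S)\leq C$. Finally $\ov{r^l}\leq\Xi^{l/(3p)}S^{l/3}\leq\Xi/S$ if $3p\geq2l+3$.
\end{proof}

Call a function \emph{tame} if, up to relabeling the particles, it is bounded by $C(1+r_1+\cdots+r_k+\ov{r^p})^p$ with $C,k,p$ independent of $E$ and $N$. By Lemmas \ref{slow} and \ref{fast} and H\"older's inequality, a tame function $g$ has bounded moments, and $\|g\|_*+\mu(|g|/r_1)\leq C$.

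Call a $C^1$ function $\psi(R)$ \emph{regular} if $|\psi|+\sum_k|X_k\psi|$ is tame. Products of regular functions are regular. By \eqref{XS}, admissible functions of $r_1,\ldots,r_k$ and $S\in[1,\infty)$ are regular, and so are their $X_1$ derivatives.

\medskip
\noindent{\bf Local Equilibrium:} Lemma \ref{angle} controls the directions. To control the positions we apply it to $LF-P_1LF$, where $F=\psi(R)\,v_1\cdot Y(q_1)$ and $Y$ is a smooth vector field on the torus. With $\xi=\cL(\omega\cdot Y)$,
\[
 LF=\psi r_1^2\xi_1+E\psi\,\be\cdot Y+E(v_1\cdot Y)\sum_ku_kZ_k\psi,\qquad
 d\,P_1LF=\psi r_1^2\dv Y+E(\be\cdot Y)\cT\psi .
\]
Let $Q(\psi,Y)$ be the $\mu$-average of the last expression. Put $[\psi]=|\psi|+(B\psi)^\sharp$ and $M_\psi=r_1^2|\psi|+Er_1[\psi]$. Since $\mu(LF)=0$, \eqref{C1} and \eqref{C2} give
\begin{align}
 Q(\psi,Y)&=O(E\|M_\psi\|_*),\label{Q1}\\
 Q(\psi,Y)&=E\mu\bigl(br_1^3\psi\,\eta^Y(q_1)\bigr)+O\bigl(\epsilon\|M_\psi\|_*+E^2\mu(r_1^2[\psi])\bigr),\label{Q2}
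\end{align}
where $\eta^Y=-dP(\chi^*(\xi-P\xi))$. From $\cL^*\chi^*=-u$ we get $\av{\eta^Y}=\av{\be\cdot Y}+\av{\chi^*\dv Y}$.

Take $Y=\be$ in \eqref{Q2}. Then replace $\eta^\be$ by its mean, which is $1$, using \eqref{Q1} for $br_1\psi$ and a field of divergence $\eta^\be-1$. By Lemma \ref{fast} and H\"older's inequality we obtain, for every $\psi\in C^1$,
\begin{equation}\label{stein}
 |\mu(\cS\psi)|\leq C\,\frac\epsilon E\,\bigl\|[\psi]\bigr\|_{L^3(\mu)} .
\end{equation}
This is the approximate integration by parts formula.

The factor $r_1^2$ in $Q$ reflects the fact that the field is not a small perturbation for speeds of order $\sqrt E$. That region needs separate care. We put $G=\exp(-r_1^2/E)$ and $\ell(\psi)=\mu(r_1G^2|X_1\psi|)$.

\begin{lemma}\label{LE}
Let $\psi$ be regular and let $\eta$ be smooth with $\av\eta=0$.
\begin{enumerate}
\item[(a)] $\mu(|\psi|G)=O(E)$, $\ell(\psi)=O(E^{5/4})$ and $\mu(\psi\eta_1)=O(E)$.
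\item[(b)] Suppose that $P\eta=0$, or that $\psi=r_1^2\tilde\psi$ with $\tilde\psi$ and $X_1\tilde\psi$ regular. Then
\begin{equation}\label{LEb}
 \mu(\psi\eta_1)=E\av{\chi^*\eta}\,\mu(br_1\psi)+O(\epsilon).
\end{equation}
\item[(c)] Suppose that $P\eta=\be\cdot J$, where $J$ is a smooth, mean zero, divergence free field. Then \eqref{LEb} holds with the additional error $O(\ell(\psi))$.
\item[(d)] $\mu(\psi\,r_1u_1\,r_2\eta_2)=O(\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r_1$. We use multipliers $a(r)$ with $|a|+r|a'|\leq C/(r^2+E)$. For these $M_{a\psi}$ is tame, and $r^2[a\psi]$ is at most $1+1/r$ times a tame function. So for $a\psi$ the errors in \eqref{Q1} and \eqref{Q2} are $O(E)$ and $O(\epsilon)$. Moreover
\begin{equation}\label{Ta}
 \cT(a\psi)=(da+ra')\psi+raX_1\psi-N^{-1}r^2(a+ra')\psi .
\end{equation}

(a) Let $a_0=(1-G)/r^2$. Then $da_0+ra_0'=(d-2)a_0+2G/E\geq0$, and the last two terms of \eqref{Ta} are bounded in $L^1(\mu)$. Applying \eqref{Q1} to $a_0(1+\psi^2)$ and $Y=\be$ gives $\mu((da_0+ra_0')(1+\psi^2))\leq C$. Hence $\mu(|\psi|G)\leq CE$ and $\mu(|\cT(a_0\psi)|)\leq C$. H\"older's inequality then gives $\ell(\psi)\leq C\sqrt E\,\mu(G)^{3/4}\leq CE^{5/4}$.

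For the last claim, \eqref{C1} lets us assume $\eta=\eta(q)$. Applying \eqref{Q1} to $a_0\psi$ and $Y=\nabla\Delta^{-1}\eta$ gives $\mu(\psi(1-G)\eta_1)=O(E)$, which suffices.

(b) If $P\eta=0$, use \eqref{C2} and then (a) for $P(\chi^*\eta)-\av{\chi^*\eta}$. By linearity we may assume $\eta=\eta(q)$ in the rest of (b) and in (c). Apply \eqref{Q2} to $\tilde\psi$ and $Y=\nabla\Delta^{-1}\eta$. By (a) we may replace $\be\cdot Y$ and $\eta^Y$ by their means, $0$ and $\av{\chi^*\eta}$, at the cost $O(E^2)$. This gives \eqref{LEb}.

(c) The field $Y=\nabla\Delta^{-1}(\be\cdot J)-(\be\cdot\nabla)\Delta^{-1}J$ satisfies $\dv Y=\eta$ and $\be\cdot Y=0$. Define multipliers by
\[
 a_1=\frac{G^2}{dE},\qquad r^2a_2=1-E(da_1+ra_1')=1-\Bigl(1-\frac{4r^2}{dE}\Bigr)G^2 .
\]
By \eqref{Ta} and (a),
\[
 Q(a_2\psi,Y)+Q(a_1\psi,J)=\mu(\psi\eta_1)+O(\ell(\psi)+E^2).
\]
Both $r^3a_2-r$ and $r^3a_1$ are $O(\sqrt E\,G)$. So by \eqref{Q2} and (a) the left side equals $E\mu(br\psi\,\eta^Y(q_1))+O(\epsilon)$. Applying (a) to $\eta^Y-\av{\chi^*\eta}$ gives the claim.

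(d) By \eqref{C2} the average equals $E\mu\bigl(b\psi r_1^2\,P(u\chi^*)(q_1)\,r_2\eta_2\bigr)+O(\epsilon)$. Let $\dv Y=P(u\chi^*)-D$ and $F=b\psi\,r_2\eta_2\,v_1\cdot Y(q_1)$. Both $L_0F$ and $BF$ are tame, so stationarity and \eqref{C1} give $\mu(P_1L_0F)=O(E)$. Since $dP_1L_0F=b\psi r_1^2r_2\eta_2\dv Y$, we may replace $P(u\chi^*)$ by $D$ at the cost $O(E^2)$. What remains is $O(E^2)$ by (a) for particle 2.
\end{proof}

\begin{lemma}\label{expand}
Let $\varphi$ be $\chi$ or $\chi^*$. Let $\psi$ be symmetric in $r_2,\ldots,r_N$, with $\psi$, $Z_1\psi$ and $NZ_2\psi/r_2$ regular. Then
\[
 \mu\bigl(B(\psi r_1\varphi_1)\bigr)=D\mu(\cT\psi)+E\mu\Bigl(br_1\bigl[\av{\chi^*\beta\varphi}\psi+\av{u\chi^*\varphi}r_1Z_1\psi\bigr]\Bigr)+O\bigl(\epsilon+\ell(\psi)+\ell(r_1Z_1\psi)\bigr).
\]
\end{lemma}

\begin{proof}
We have
\[
 B(\psi r_1\varphi_1)=\psi\,(\beta\varphi)_1+(r_1Z_1\psi)(u\varphi)_1+r_1\varphi_1\sum_{k\geq2}u_kZ_k\psi .
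\]
The last term has average $O(\epsilon)$ by symmetry and Lemma \ref{LE}(d). By \eqref{beta} and \eqref{divfree}, Lemma \ref{LE}(c) applies to $\beta\varphi-dD$ and to $u\varphi-D$.
\end{proof}

We can now close the estimate on $I$.

\begin{lemma}\label{key}
$I=O(E^4)$, that is, $\epsilon=O(E^2)$.
\end{lemma}

\begin{proof}
Apply stationarity to $-\frac n3\log S+Eb\sum_ir_i\chi_i^*$. Using \eqref{XS}, the identity $\cL\chi^*=2\cC\chi^*+u$ and symmetry, we find
\[
 \tfrac nNE\mu(j)+2\pi(y)=-E^2\mu\bigl(B(br_1\chi_1^*)\bigr).
\]
In \eqref{I} we have $\tilde y+e^{\tilde y}-1=2y+\frac12y^2+\frac16y^3+O(y^4)$. By Lemma \ref{fast}, $\pi(y^4)=O(E^4)$. By \eqref{Gamma} and \eqref{C1}, $\pi(y^3)=E^3\mu(b^3r_1^4(\Gamma_3)_1)=O(E^4)$. So Lemma \ref{ent} gives
\begin{equation}\label{Ibound}
 E^{-2}I\leq-\mu\bigl(B(br_1\chi_1^*)\bigr)+\tfrac12\mu\bigl(b^2r_1^3(\Gamma_2)_1\bigr)+O(E^2).
\end{equation}

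We evaluate the first term by Lemma \ref{expand}, where $\av{\chi^*\beta\chi^*}=\frac{d+1}2A_0$ by \eqref{beta}. By \eqref{XS}, $X_1b$ and $X_1(r_1Z_1b)$ are bounded by $r_1$ times a polynomial in $r_1$. Since $r_1^2G^2\leq EG$, the errors $\ell$ are $O(E^2)$ by Lemma \ref{LE}(a). We evaluate the second term by \eqref{LEb} and \eqref{Gamma}. The results are
\begin{align*}
 \mu\bigl(B(br_1\chi_1^*)\bigr)&=D\mu(\cT b)+\tfrac12EA_0\,\mu\bigl((d+1)b^2r_1+2br_1^2Z_1b\bigr)+O(\epsilon),\\
 \tfrac12\mu\bigl(b^2r_1^3(\Gamma_2)_1\bigr)&=D\mu(b^2r_1^3)+\tfrac12EA_0\,\mu(b^3r_1^4)+O(\epsilon).
\end{align*}
Since $\cT(b^2r_1)=(d+1)b^2r_1+2br_1^2Z_1b$, \eqref{Ibound} becomes
\[
 E^{-2}I\leq-D\mu(\cS b)-\tfrac12EA_0\,\mu\bigl(\cS(b^2r_1)\bigr)+O(\epsilon).
\]
The first term vanishes exactly. Indeed
\[
 \cS b=b\Bigl(d+\frac{2r_1^2}N-\frac{3r_1^3}{NS}-br_1^3\Bigr),
\]
and its average over the label of the particle is $b(dN+2-3-n)/N=0$. The second term is $O(\epsilon)$ by \eqref{stein}. Hence $I\leq CE^2(\sqrt I+E^2)$. As $I$ is finite, the lemma follows.
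\end{proof}

\medskip
\noindent{\bf Speed Distribution:} Let $\cS_i$ be the operator $\cS$ for particle $i$. By \eqref{stein} and Lemma \ref{key}, $|\mu(\cS_i\psi)|\leq CE$ for regular $\psi$. Let $g$ be an admissible function of $r_1,\ldots,r_k$ and $S$. Put $\alpha_i=1$ for $i\leq k$ and $\alpha_i=1/N$ otherwise. We shall construct functions $\psi_i$ with
\begin{equation}\label{repr}
 g-\nu_N(g)=\sum_{i=1}^N\cS_i\psi_i,\qquad \psi_i/\alpha_i\ \text{regular, uniformly in }i .
\end{equation}
Since $\sum_i\alpha_i\leq k+1$, this gives $\mu(g)=\nu_N(g)+O(E)$.

We begin with one variable. Let $\gamma$ be the probability measure proportional to $x^{d-1}e^{-dx^3/3}dx$ on $[0,\infty)$, and let $\tilde\cS\Psi=x\Psi'+d(1-x^3)\Psi$. Then $\gamma(\tilde\cS\Psi)=0$ for admissible $\Psi$. With $f_0=f-\gamma(f)$, the equation $\tilde\cS\Psi=f_0$ is solved by
\begin{equation}\label{ode}
 \Psi(x)=\int_0^1f_0(sx)\,s^{d-1}e^{dx^3(1-s^3)/3}ds=-\int_1^\infty f_0(sx)\,s^{d-1}e^{dx^3(1-s^3)/3}ds .
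\end{equation}
Use the first form for $x\leq1$ and the second for $x\geq1$. They show that $\Psi$ is admissible if $f$ is, and that
\begin{equation}\label{odeb}
 |f'|\leq(1+x)^p\quad\text{implies}\quad|\Psi|+|\Psi'|\leq C(1+x)^{p+3}.
\end{equation}

Next we relate $\nu_N$ to $\gamma^{\otimes N}$. Write $x\in[0,\infty)^N$ as $x=tR$ with $\ov{r^2}=1$. Let $\tau>0$ be a random variable with density proportional to $\tau^ne^{-dN\tau^3/3}$. Then $\tau^3$ has a Gamma law of mean one, whose moments are bounded uniformly in $N$. For a function $\Psi(x)$ define
\[
 \cM\Psi(R)=S^{-1/3}\,\mathbb E\,\Psi(\tau S^{-1/3}R)=\int_0^\infty\Psi(tR)\,w\,dt,\qquad w\propto t^nS^{n/3}e^{-dNSt^3/3}.
\]
In polar coordinates $\gamma^{\otimes N}$ is proportional to $w\,dt\,d\nu_N$, so $\gamma^{\otimes N}(\Psi)=\nu_N(\cM\Psi)/\nu_N(S^{-1/3})$. Moreover
\[
 x_i\partial_{x_i}=r_iX_i+\frac{r_i^2}N\,t\partial_t,\qquad\partial_t(tw)=dN(1-St^3)w,\qquad r_iX_iw=(b-dt^3)(r_i^3-Sr_i^2)w .
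\]
Integrating by parts in $t$ and using $bS=d-1/N$, we obtain
\begin{equation}\label{inter}
 \cM\tilde\cS_i=\cS_i\cM,
\end{equation}
where $\tilde\cS_i$ acts on $x_i$.

Now lift $g$ to $\hat g(x)=(\ov{x^3})^lS^{1/3}g(R)/\mathbb E\tau^{3l}$, where $l$ is a large integer. Then $\cM\hat g=g$. The function $\hat g$ depends only on $x_1,\ldots,x_k$, $t^2=\ov{x^2}$ and $\ov{x^3}$. Its derivatives of order at most two in these variables are bounded by $(\ov{x^3})^{l-2}$ times a polynomial in them and in $1/t$, of degree independent of $l$. The Schwarz inequality gives $\ov{x^3}/t\leq(\ov{x^4})^{1/2}$, so for large $l$ the powers of $1/t$ are absorbed. Thus $\hat g\in C^2$, and for some $p$
\begin{equation}\label{ghat}
 \alpha_i|\hat g|+|\partial_i\hat g|+\sum_{i'\neq i}(1+x_{i'})|\partial_{i'}\partial_i\hat g|\leq C\alpha_i\bigl(1+x_i+x_1+\cdots+x_k+\ov{x^4}\bigr)^p .
\end{equation}
We also have
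\begin{equation}\label{ratio}
 \nu_N(g)=\gamma^{\otimes N}(\hat g)/\gamma^{\otimes N}(\hat1),\qquad\gamma^{\otimes N}(\hat1)\geq1 .
\end{equation}
So $\nu_N(g)$ is bounded. After subtracting it from $g$ we may assume that $\gamma^{\otimes N}(\hat g)=0$.

Let $g_i$ be the conditional expectation of $\hat g$ given $x_1,\ldots,x_i$ under $\gamma^{\otimes N}$. Apply \eqref{ode} to $g_i$ in the variable $x_i$, and call the result $\Psi_i$. Then $\tilde\cS_i\Psi_i=g_i-g_{i-1}$, so $\sum_i\tilde\cS_i\Psi_i=\hat g$. By \eqref{inter}, the functions $\psi_i=\cM\Psi_i$ satisfy the identity in \eqref{repr}.

It remains to bound them. The estimate \eqref{ghat} also holds for $g_i$. The operation \eqref{ode} commutes with $\sum_{i'\neq i}\pm(1+x_{i'})\partial_{i'}$ for every choice of signs. So by \eqref{odeb}, $|\Psi_i|+\sum_{i'}(1+x_{i'})|\partial_{i'}\Psi_i|$ is bounded by the right side of \eqref{ghat} with larger $C$ and $p$. For $x=\tau S^{-1/3}R$ we have $x_{i'}\leq\tau r_{i'}$ and, by \eqref{XS}, $\sum_{i''}|X_{i''}x_{i'}|\leq\tau+3x_{i'}$. Hence $\psi_i/\alpha_i$ is regular, and \eqref{repr} is proved.

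To compare $\nu_N$ with $\nu_\infty$, expand $\hat g$ and $\hat1$ in \eqref{ratio} to second order in $(\ov{x^2},\ov{x^3})$ around the mean $(\gamma(x^2),1)$. A deviation of fixed size has $\gamma^{\otimes N}$-probability $O(N^{-2})$. The linear and quadratic terms have means $O(N^{-1})$. Therefore
\begin{equation}\label{chaos}
 \nu_N(g)=\gamma^{\otimes k}\bigl(g(\kappa x_1,\ldots,\kappa x_k,\kappa^3)\bigr)+O(N^{-1}),\qquad\kappa=\gamma(x^2)^{-1/2}.
\end{equation}
One computes $d/\kappa^3=3c_d$, so $\kappa x$ has the law of the speed under $\nu_\infty$.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By \eqref{C1}, averaging the observable of Theorem \ref{T1} successively over $\omega_1,\ldots,\omega_k$ changes its $\mu$-average by $O(E)$. The result is an admissible function of the speeds, to which \eqref{repr} and \eqref{chaos} apply. Theorem \ref{T2} follows from Lemma \ref{LE}(a,b), Lemma \ref{key}, and \eqref{repr} for $r_1g/S$. For Ohm's law take $g=r_1$ and let $\eta$ be a component of $\omega$. By symmetry $\nu_N(br_1^2)=\nu_N(b)$, and \eqref{chaos} evaluates this.
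\end{proof}

\medskip
\noindent{\bf First Order Correction to the Speeds:} We now prove Theorem \ref{T3}. Put $\cE=E^{5/4}+N^{-1}$ and $x_i=S^{-1/3}r_i$. Then
\begin{equation}\label{Xx}
 \ov{x^2}=S^{-2/3},\qquad X_kx_i=S^{-1/3}(\delta_{ik}-x_ix_k^2/N).
\end{equation}
For admissible $f$ let $\Psi$ be given by \eqref{ode}, and let $\Phi_f=\ov{f(x)}-\gamma(f)$.

We first show that these averages concentrate. For $\Lambda=(\ov{r^p})^p\geq1$, where $p\geq2$ is an integer,
\begin{equation}\label{conc}
 \mu(\Lambda\Phi_f^2)=O(\cE).
\end{equation}
Apply \eqref{stein} to $\psi=\Lambda\Phi_f\Psi(x_1)$. By \eqref{Xx}, $\cS\psi$ differs from $\Lambda\Phi_ff_0(x_1)$ by $1/N$ times a tame function. By symmetry,
\[
 \mu(\Lambda\Phi_f^2)\leq C/N+CE\bigl\|[\psi]\bigr\|_{L^3(\mu)} .
\]
In particular $\mu(\Phi_f^2)\leq C(E+N^{-1})$. The same bound holds for $\mu((B\Phi_f)^2)$. Indeed $NX_k\Phi_f$ is tame, so in the square of $\sum_ku_kX_k\Phi_f$ the diagonal terms contribute $O(N^{-1})$, and the others contribute $O(E)$ by \eqref{C1}.

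Now $[\psi]\leq\Lambda'U$, where $\Lambda'$ is tame and $U=|\Phi_f|+|B\Phi_f|+N^{-1}$. By H\"older's inequality,
\[
 \|\Lambda'U\|_{L^3}^2\leq\|U\|_{L^2}\|\Lambda'^2U\|_{L^6}\leq C(E+N^{-1})^{1/2}.
\]
Since $E(E+N^{-1})^{1/4}\leq C\cE$, this proves \eqref{conc}.

Next let $\phi'(x)=x^2\Psi(x)$ and $\psi^{(k)}=(\Psi(x_k)-\ov{x^3\Psi})/S$. By \eqref{Xx}, $X_k\sum_i\phi(x_i)=r_k^2\psi^{(k)}$. Apply stationarity to $\sum_i\phi(x_i)+E\sum_k\psi^{(k)}r_k\chi_k$. The terms of order $E$ cancel, and we are left with
\[
 \mu\bigl(B(\psi r_1\chi_1)\bigr)=0,\qquad\psi=\psi^{(1)} .
\]
By \eqref{XS} and \eqref{Xx}, this $\psi$ satisfies the hypotheses of Lemma \ref{expand}, and $r_1Z_1\psi$ equals $x_1\Psi'(x_1)/S$ up to $1/N$ times a tame function. By \eqref{beta}, $A_1:=\av{\chi^*\beta\chi}=(d+1)A-A'$. Lemmas \ref{expand}, \ref{LE}(a) and \ref{key}, followed by \eqref{conc}, give
\begin{align*}
 D\mu(\cT\psi)&=-E\mu\bigl(br_1[A_1\psi+Ar_1Z_1\psi]\bigr)+O(E^{5/4})\\
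 &=-Ed\kappa^{-5}\,\gamma\bigl(A_1x[\Psi-\gamma(x^3\Psi)]+Ax^2\Psi'\bigr)+O(E^{5/4}+E\sqrt\cE).
\end{align*}
From $\gamma(\tilde\cS(x^l\Psi))=0$ we have $\gamma(x^2\Psi')=\gamma((dx^4-(d+1)x)\Psi)$ and $l\gamma(x^l\Psi)=-\gamma(x^lf_0)$. Therefore
\begin{equation}\label{second}
 D\mu(\cT\psi)=Ed\kappa^{-5}\gamma(f_0h_*)+O(E^{5/4}+E\sqrt\cE),\qquad h_*=\tfrac d4Ax^4-A'x-\tfrac13A_1\gamma(x)x^3 .
\end{equation}
On the other hand, by symmetry and \eqref{conc},
\[
 \mu(\cT\psi)=\mu(\Phi_f/S)+O(N^{-1})=\kappa^{-3}\mu(\Phi_f)+O(\cE).
\]
We conclude that
\begin{equation}\label{Phi}
 \mu(\Phi_f)=\frac{Ed}{D\kappa^2}\,\gamma(f_0h_*)+O(\cE).
\end{equation}

To return to the speeds, write $r_i=x_i/(\ov{x^2})^{1/2}$ and expand $\ov{g(r)}$ in $\ov{x^2}$ around $\kappa^{-2}$. By \eqref{conc},
\[
 \mu(g(r_1))=\nu_\infty(g)+\mu(\Phi_f)+O(\cE),\qquad f(x)=g(\kappa x)-\tfrac12\nu_\infty(rg')\,\kappa^2x^2 .
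\]
Insert \eqref{Phi}, and use $d/\kappa^3=3c_d$ and $\nu_\infty(rg')=\nu_\infty((3c_dr^3-d)g)$. This gives the formula of Theorem \ref{T3} with some constants $h_0,h_3$. The choices $g=1$ and $g=r^2$ give the two stated conditions. These determine $h_0$ and $h_3$, because $r^2$ and $r^3$ are positively correlated.

Finally suppose that $(A,A')\neq(0,0)$, and take $f=h_*$, so that $\gamma(f_0h_*)>0$. The function $\cT\psi$ is continuous, depends only on the speeds, and does not depend on $E$. For any large fixed $N$, \eqref{second} shows that $\mu(\cT\psi)/E$ stays between two positive constants as $E\to0$. Theorem \ref{T1} with $k=N$ then gives $\nu_N(\cT\psi)=0$. So \eqref{old} would give $\mu(\cT\psi)=o(E)$, a contradiction. This completes the proof of Theorem \ref{T3}.

\medskip
\noindent{\bf Deterministic Billiard:} In \cite{BCKL} the formula \eqref{nuN} is also proposed, with numerical support, for collisions with fixed convex obstacles. Our theorems do not cover that case. The random collisions are used in the entropy balance of Lemma \ref{ent} and in the smoothness of $\chi$ and $\chi^*$, and neither is available for a billiard. Theorem \ref{T3} does suggest that on a table with no center of symmetry the speed distribution may depart from \eqref{nuN} already at order $E$.

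\end{document}
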